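\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Res}{\mathcal R}
\newcommand{\HH}{\mathbb H^2}

\title[Singular and Stationary Duals]{Stationary Planar Random Graphs with\\ Singular or Stationary Duals: All Possible Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyons and White found a stationary random plane graph, with vertex degrees $3$ and $4$ and face degree $5$, whose dual is singular to every stationary measure. We determine exactly which sets of vertex and face degrees allow this. The same sets allow a stationary random plane graph that is not unimodular and yet has a stationary dual; it had been suggested that there might be no such graph. We also give a nonunimodular example that equals its dual in law, and show that the primal and dual walks can be made to follow any two symmetric, rational, finite-range random walks on an infinite group.
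\end{abstract}

\maketitle

\section{Introduction}

A random rooted graph is \defn{stationary} if its law does not change when the root takes a step of simple random walk. These graphs were studied by Benjamini and Curien \cite{BC}. They include the unimodular random graphs of \cite{AL}, once those are biased by the degree of the root. We call a stationary law \defn{unimodular} if it arises in that way. Planar duality preserves unimodularity \cite[Example 9.6]{AL}, and it is a basic tool in the theory of unimodular random maps \cite{AHNR}.

Curien asked whether duality also preserves stationarity. Given a law $\mu$ on rooted plane graphs, let $\mu^\dagger$ be the law of the dual graph, rooted at the face in a uniformly random corner of the primal root. As interpreted by Lyons and White \cite{LW}, the question is this.

\begin{Question}\label{q:curien}
If $\mu$ is stationary, must $\mu^\dagger$ have the same null sets as some stationary probability measure?
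\end{Question}

When it does, we say that $\mu$ has a \defn{stationary dual}. When $\mu^\dagger$ is singular to every stationary probability measure, we say that $\mu$ has a \defn{singular dual}.

The main theorem of \cite{LW} is that the stationary measure on dyadic lattice graphs has a singular dual. Those graphs have vertices of degrees $3$ and $4$ and faces of degree $5$. Lyons and White also showed that there is no counterexample when both the graph and its dual are regular, nor when all degrees are at most $4$. This leaves open which degrees allow a counterexample. In the other direction, they knew of no stationary law with a stationary dual apart from the unimodular ones, and they suggested that there might be none. We are not aware of later progress on either problem.

In this paper we solve both, and the answers coincide. Let $\V$ and $\F$ be nonempty sets of positive integers, the permitted vertex and face degrees. Consider the condition
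\begin{equation}\label{e:cond}
\frac1{\sup\V}+\frac1{\sup\F}<\frac12
\qquad\text{and}\qquad
|\V|+|\F|\ge3 .
\end{equation}
Our main theorem (Theorem \ref{t:main}) shows that whenever \eqref{e:cond} holds, graphs with these degrees carry a stationary law with a singular dual, and also a nonunimodular stationary law with a stationary dual. Like the dyadic lattice graphs, the examples form compact families with a unique primal and a unique dual stationary measure. They are simple and $3$-connected if all degrees are at least $3$. When \eqref{e:cond} fails, every stationary law is unimodular, so neither kind of example exists (Proposition \ref{p:opt}). For instance, both kinds occur among triangulations with degrees $6$ and $7$, among quadrangulations with degrees $4$ and $5$, and with the degrees used in \cite{LW}.

Two further results allow larger degrees. First, there is a nonunimodular stationary law with $\mu^\dagger=\mu$ (Theorem \ref{t:selfdual}). Second, take any two symmetric random walks on an infinite group whose step distributions are rational and have finite generating supports. Then there is a family of plane graphs whose stationary measures are governed by the first walk, while those of the duals are governed by the second (Theorem \ref{t:pairs}).

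All our examples are branched universal covers of periodic maps. Branching does not affect the projected primal or dual walk, so the branching orders can be used to record a point of a stationary dynamical system. Unbranched universal covers of unimodular maps appear in \cite{AHNR}. To obtain prescribed degrees, we assemble the periodic map by Higman's method of joining coset diagrams along handles; see \cite{Conder,Everitt,Jones}. What matters here is that such a join has the same electrical effect on the primal and dual networks. For singularity we need a second operation, which moves their resistances in opposite directions.

Section \ref{s:notation} introduces diagrams and handles. Section \ref{s:basic} relates stationary measures on plane graphs to those of a group action, and ends with the self-dual example. Section \ref{s:main} builds the finite pieces and proves the main theorem. Section \ref{s:pairs} treats arbitrary pairs of walks, and Section \ref{s:opt} shows that \eqref{e:cond} is necessary. For electrical networks, we refer to \cite[Chapter 2]{LP}.

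\section{Notation and Diagrams}\label{s:notation}

Our plane graphs are infinite, connected, locally finite and properly embedded, and have locally finite duals. The degree of a vertex or face is its number of corners. We identify plane graphs that differ by a homeomorphism of the plane. If one prefers to allow only orientation-preserving homeomorphisms, one may orient our examples by tossing a fair coin.

A \defn{flag} of a plane graph is a triangle of its barycentric subdivision. Its corners are a vertex, the midpoint of an edge, and the centre of a face. Let $a$, $b$, $c$ move a flag across the sides opposite these three corners, respectively. This defines an action of
\[
W:=\langle a,b,c\mid a^2=b^2=c^2=(ac)^2=1\rangle ,
\]
and duality exchanges $a$ with $c$.

The sides that join vertices to face centres form the \defn{radial graph}. A plane graph is \defn{polyhedral} if its only radial cycles of length at most $4$ are the quadrilaterals around single edges. Equivalently, faces are bounded by cycles, and two faces meet in nothing, a vertex, or an edge. Such a graph and its dual are simple and $3$-connected, so the embedding is determined by the graph \cite{Imrich}. If all vertex and face degrees are at least $4$, then the radial graph is the $1$-skeleton of a CAT(0) square complex, so the graph is polyhedral.

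We use the standard description of maps by permutations of flags \cite{BS}.

\begin{Definition}
A \defn{diagram} is a set $M$, whose elements are called flags, with an action of $W$ in which the orbits of $\langle b,c\rangle$ and of $\langle a,b\rangle$ are finite. These orbits are its \defn{vertices} and \defn{faces}, respectively, and the orbits of $\langle a,c\rangle$ are its \defn{edges}. Write $v(x)$ and $f(x)$ for the vertex and face that contain $x$. The diagram is \defn{connected} if the action is transitive. It is a \defn{$(p,q)$-diagram} if $(bc)^p$ and $(ab)^q$ act trivially.

The \defn{primal network} has conductance $|\{x\in u: ax\in v\}|$ between vertices $u$ and $v$. The \defn{dual network} has conductance $|\{x\in f: cx\in f'\}|$ between faces $f$ and $f'$.
\end{Definition}

An orbit of two generators is a cycle unless one of the two fixes a flag in it. In that case it is a path, and we call it \defn{mirrored}. A \defn{degree function} $d$ on $M$ assigns positive integers to the vertices and faces so that $(bc)^{d(v(x))}x=x=(ab)^{d(f(x))}x$ for every flag $x$.

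\begin{Lemma}\label{l:unfold}
Let $d$ be a degree function on an infinite connected diagram $M$, and let $x\in M$. There is a unique plane graph $G(M,d,x)$ with a root flag $y$ such that, for all $w\in W$, the vertex and face of $wy$ have degrees $d(v(wx))$ and $d(f(wx))$. The stabiliser of $y$ is generated by the elements
\begin{equation}\label{e:stab}
w^{-1}(bc)^{d(v(wx))}w,\qquad w^{-1}(ab)^{d(f(wx))}w\qquad(w\in W).
\end{equation}
\end{Lemma}

\begin{proof}
Take a triangle for each flag and glue their sides according to $a,b,c$, leaving a mirror where a generator fixes a flag. A neighbourhood of a vertex $v$ is the quotient of a disc of $2d(v)$ triangles by a subgroup of its dihedral symmetry group. The same holds for faces, and for edges with discs of four triangles. These charts define a noncompact orbifold.

Consider its universal orbifold cover \cite[Section 2]{Scott83}. This has no mirrors, since otherwise its double would cover it. Its underlying surface is simply connected and noncompact, hence a plane. It has no cone point of order $n>1$, since otherwise $z\mapsto z^n$ would give a further cover. The lifted triangles therefore subdivide a plane graph with the required degrees.

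In any plane graph, simple connectivity shows that closed chains of adjacent flags are generated by those around single vertices, edges and faces. This gives \eqref{e:stab}, and hence uniqueness.
\end{proof}

\begin{Definition}
A \defn{stub} is an edge $\{x,ax\}$ with $ax=cx\ne x$. A \defn{handle} is a flag $x$ such that $x$ and $bx$ lie in two different stubs. Handles are \defn{disjoint} if they share no stub. To \defn{join} disjoint handles $x$ and $y$, let $\iota$ be the permutation $(x\;\,y)(bx\;\,by)$, replace $a$ by $\iota a\iota$, and keep $b$ and $c$.
\end{Definition}

The four flags in the stubs of a handle lie in one vertex and in one face. We use these as the terminals of the handle in the two networks.

\begin{Lemma}\label{l:join}
Joining disjoint handles $x$ and $y$ of a $(p,q)$-diagram produces a $(p,q)$-diagram. It has the same vertices, and its faces are the sets $\iota f$, which we identify with the old faces $f$. Apart from loops, the only change to the networks is that conductance $4$ is added between $v(x)$ and $v(y)$ and between $f(x)$ and $f(y)$.
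\end{Lemma}

\begin{proof}
The involution $\iota a\iota$ exchanges $x$ with $cy$, $y$ with $cx$, $bx$ with $cby$, and $by$ with $cbx$. Elsewhere it equals $a$. Thus it commutes with $c$, and the primal network changes as claimed. Since $\iota$ commutes with $b$, the new action of $\langle a,b\rangle$ is the old one conjugated by $\iota$. This identifies the faces and shows that $(ab)^q$ still acts trivially. Finally, the conductance between $\iota f$ and $\iota f'$ is $|\{z\in f:\iota c\iota z\in f'\}|$. The permutation $\iota c\iota$ equals $\iota a\iota$ on the eight flags above and equals $c$ elsewhere, which gives the dual claim.
\end{proof}

The same holds when any number of pairwise disjoint handles are joined in pairs.

\section{Stationary Measures: Basic Properties}\label{s:basic}

Let $\G$ be the space of plane graphs with a root flag, in the local topology. The group $W$ acts on $\G$ by moving the root, so $\G$ is itself a diagram. For a finite measure $\lambda$ on a Borel diagram, let $\Pi\lambda$ and $\Pi^\dagger\lambda$ be obtained by spreading mass uniformly over each vertex and over each face, respectively. Call $\lambda$
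\[
\text{\defn{primal-stationary} if }\lambda=\Pi a\lambda,
\qquad
\text{\defn{dual-stationary} if }\lambda=\Pi^\dagger c\lambda .
\]
Both properties pass to restrictions to $W$-invariant sets and to images under $W$-maps. Each implies that $W$ preserves the null sets of $\lambda$. For example, a primal-stationary $\lambda$ is invariant under $b$ and $c$, and $a\lambda\ll\Pi a\lambda=\lambda$.

Given a law $\mu$ on vertex-rooted plane graphs, let $\hat\mu$ be the law on $\G$ obtained by choosing a uniform flag at the root. Then $\mu$ is stationary if and only if $\hat\mu$ is primal-stationary. By involution invariance \cite[Proposition 2.2]{AL}, it is unimodular if and only if $\hat\mu$ is $W$-invariant. The dual law $\mu^\dagger$ corresponds in the same way to $\Pi^\dagger\hat\mu$. In particular, $\mu^\dagger$ is stationary when $\mu$ is unimodular. For every stationary $\mu$, the measures $\Pi^\dagger\hat\mu$ and $\hat\mu$ are equivalent. Hence $\mu$ has a stationary dual exactly when $\hat\mu$ is equivalent to a dual-stationary measure, and a singular dual exactly when $\hat\mu$ is singular to all of them.

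Let $\Gamma$ be an infinite group. A \defn{step distribution} is a symmetric probability measure $\theta$ on $\Gamma$ whose support is finite and generates $\Gamma$. A function $h$ on $\Gamma$ is $\theta$-harmonic if $h(g)=\sum_s\theta(s)h(gs)$. A measure $\kappa$ on a $\Gamma$-space is $\theta$-stationary if $g\mapsto g\kappa$ is $\theta$-harmonic. All translates of such a measure are equivalent.

\begin{Definition}
A network with an action of $\Gamma$ \defn{reduces to} $\theta$ if there is an equivariant bijection between its harmonic functions and the $\theta$-harmonic functions, under which each value of either function is a fixed finite convex combination of values of the other.
\end{Definition}

\begin{Proposition}\label{p:transfer}
Let $\Gamma$ act by automorphisms on a connected diagram $M$, freely and with finitely many orbits of flags. Suppose that the primal network reduces to $\theta$ and the dual network to $\theta^\dagger$. Let $X$ be a compact metrisable $\Gamma$-space, and let $\xi\mapsto d_\xi$ be a continuous equivariant injection of $X$ into the degree functions on $M$. Put $\K:=\{G(M,d_\xi,x):\xi\in X,\ x\in M\}$.

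There is a surjection $\kappa\mapsto\mu_\kappa$ from the $\theta$-stationary probability measures on $X$ to the stationary laws on the graphs of $\K$ such that
\begin{enumerate}
\item $\mu_\kappa$ has a singular dual if and only if $\kappa$ is singular to every $\theta^\dagger$-stationary probability measure;
\item $\mu_\kappa$ has a stationary dual if and only if $\kappa$ is equivalent to some $\theta^\dagger$-stationary probability measure;
\item $\mu_\kappa$ is unimodular if and only if $\kappa$ is $\Gamma$-invariant.
\end{enumerate}
Likewise, the $\theta^\dagger$-stationary probability measures map onto the stationary laws on the duals of the graphs of $\K$.
\end{Proposition}

\begin{proof}
We first work on $\Omega:=(M\times X)/\Gamma$, where $W$ acts through the first coordinate. A finite measure $\lambda$ on $\Omega$ is the same as a family $(\lambda_x)_{x\in M}$ of finite measures on $X$ with $\lambda_{gx}=g\lambda_x$. It is primal-stationary if and only if
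\[
\lambda_x=\frac1{|v(x)|}\sum_{y\in v(x)}\lambda_{ay}\qquad(x\in M).
\]
This says that $\lambda_x$ depends only on $v(x)$ and is harmonic on the primal network. By the reduction, such families correspond to $\theta$-stationary measures $\kappa$. Each $\lambda_x$ is a convex combination of translates of $\kappa$, so it is equivalent to $\kappa$. In the same way, dual-stationary measures on $\Omega$ correspond to $\theta^\dagger$-stationary measures on $X$. The $W$-invariant measures are the constant families, so they correspond to $\Gamma$-invariant measures on $X$. Two measures of these kinds on $\Omega$ are therefore absolutely continuous, or singular, exactly when their counterparts on $X$ are.

Define a $W$-map $\Phi\colon\Omega\to\K$ by $\Phi[x,\xi]:=G(M,d_\xi,x)$. It is Borel, because by \eqref{e:stab} the set on which a given $w$ fixes the root is open. Given $x$, the rooted graph $\Phi[x,\xi]$ determines $d_\xi$, and hence $\xi$. Thus each fibre of $\Phi$ has at most $|M/\Gamma|$ points. In particular, $\Phi$ takes Borel sets to Borel sets. If $\lambda$ corresponds to $\kappa$, define $\hat\mu_\kappa$ to be $\Phi\lambda$, normalised.

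For a finite measure $\eta$ on $\K$, let $\eta^\uparrow$ be its lift that is uniform on each fibre. Since every $w$ maps fibres bijectively to fibres, lifting commutes with $W$. Degrees are bounded, so $\Pi$ and $\Pi^\dagger$ are averages of finitely many elements of $W$. Hence lifting preserves primal-stationarity, dual-stationarity and invariance. As $\Phi\eta^\uparrow=\eta$, both surjectivity claims follow. Moreover,
\begin{equation}\label{e:null}
\eta^\uparrow(N)=0\quad\Longrightarrow\quad\eta(\Phi N)=0 .
\end{equation}

If $\lambda$ is singular to every dual-stationary measure, then it is singular to $\eta^\uparrow$ for each dual-stationary $\eta$ on $\K$, and \eqref{e:null} gives $\Phi\lambda\perp\eta$. Conversely, measures that are not mutually singular have images that are not mutually singular. This proves (1).

The `if' parts of (2) and (3) follow by applying $\Phi$. Suppose that $\Phi\lambda$ is equivalent to a dual-stationary $\eta$. Then $\lambda\ll\eta^\uparrow$ by \eqref{e:null}. The set where the density is positive is $W$-invariant up to a null set. The restriction of $\eta^\uparrow$ to it is dual-stationary and equivalent to $\lambda$, which proves (2).

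Finally, if $\Phi\lambda$ is invariant, then $\lambda\ll(\Phi\lambda)^\uparrow$. So $\kappa$ has a density $\psi$ with respect to a $\Gamma$-invariant probability measure, and $\psi=\sum_s\theta(s)\,\psi\circ s^{-1}$. Take square roots and integrate. Strict concavity shows that $\psi$ is invariant, which proves (3).
\end{proof}

Until Section \ref{s:pairs}, we take
\[
\Gamma:=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle ,
\]
whose Cayley graph is the $3$-regular tree, and we let $X$ be its space of ends. For $\xi\in X$, write $\xi(g)=i$ if the ray from $g$ to $\xi$ first steps to $gs_i$. The function $g\mapsto\xi(g)$ determines $\xi$. The following facts are classical, going back to \cite{DM}.

\begin{Lemma}\label{l:tree}
Each step distribution $\theta$ with support $\{s_1,s_2,s_3\}$ has a unique stationary probability measure $\kappa_\theta$ on $X$, and $\kappa_\theta$ is not invariant. Different such step distributions have mutually singular stationary measures.
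\end{Lemma}

\begin{proof}
The walk $(g_n)$ is transient, so it converges to an end $g_\infty$. A stationary $\kappa$ has no atoms, since the heaviest atoms would form a finite invariant set. Thus $g_n\kappa\to\delta_{g_\infty}$, and taking expectations shows that $\kappa$ is the law of $g_\infty$. That law is indeed stationary. There is no invariant probability measure: $s_i$ exchanges the set of ends that begin with $s_i$ with its complement, so each of three disjoint sets would have measure $1/2$.

Let $\phi_i$ be the probability of ever visiting $s_i$, and $u_i$ the probability that $g_\infty$ begins with $s_i$. Then $u_i=\phi_i(1-u_i)$, and $g_\infty$ begins with the reduced word $s_{i_1}\cdots s_{i_n}$ with probability $\phi_{i_1}\cdots\phi_{i_{n-1}}u_{i_n}$. Its letters therefore form a Markov chain with transition probabilities $u_j/(1-u_i)$ for $j\ne i$. The frequencies of consecutive pairs of letters a.s.\ determine these probabilities, hence the $u_i$, and hence the $\phi_i$. Conditioning on the first step gives
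\[
\theta(s_i)(1-\phi_i^2)=\phi_i\Bigl(1-\sum_j\theta(s_j)\phi_j\Bigr),
\]
and the last factor is positive by transience. So $\theta(s_i)$ is proportional to $\phi_i/(1-\phi_i^2)$. Thus $\theta$ can be read from $\kappa_\theta$-almost every end.
\end{proof}

Given a finite connected diagram $B$ with disjoint handles $x_1,x_2,x_3$, let $M(B)$ be obtained from $\Gamma\times B$ by joining $(g,x_i)$ to $(gs_i,x_i)$ for every edge $\{g,gs_i\}$ of the tree. This diagram is connected, and $\Gamma$ acts on it freely with finitely many orbits. We can already give a nonunimodular law with a stationary dual.

\begin{Theorem}\label{t:selfdual}
There is a stationary law $\mu$ on polyhedral plane graphs, with all vertex and face degrees in $\{6,12,18\}$, that is not unimodular and satisfies $\mu^\dagger=\mu$.
\end{Theorem}

\begin{proof}
Let $B$ be a single $\langle b,c\rangle$-cycle of twelve flags, with $a=c$. It is a $(6,6)$-diagram, and its six stubs form three disjoint handles. Let $\iota$ be the product of the permutations used in all the joins of $M:=M(B)$. On $M$, we have $a=\iota c\iota$ and $b=\iota b\iota$. The vertices are $v_g:=\{g\}\times B$ and the faces are $\iota v_g$. By Lemma \ref{l:join}, both networks are the $3$-regular tree with constant conductances, so both reduce to the uniform step distribution $\theta$.

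Put $d_\xi(v_g):=d_\xi(\iota v_g):=6\,\xi(g)$, and let $\kappa:=\kappa_\theta$. By Proposition \ref{p:transfer} and Lemma \ref{l:tree}, $\mu:=\mu_\kappa$ is stationary and not unimodular. It comes from the family $\lambda_x=g\kappa$ for $x\in v_g$. The face $\iota v_g$ has six flags in $v_g$ and two in each $v_{gs_i}$. Hence, for $x\in\iota v_g$,
\[
(\Pi^\dagger\lambda)_x=\tfrac12\,g\kappa+\tfrac16\sum_i gs_i\kappa=g\kappa=\lambda_{\iota x}.
\]
The dual of $G(M,d_\xi,x)$ is $G(M,d_\xi,\iota x)$, so $\mu^\dagger=\mu$.
\end{proof}

\section{Reflections and Resistances}\label{s:main}

Fix $p$ and $q$ with $1/p+1/q<1/2$. Let $T$ be the diagram of the regular tiling of $\HH$ with vertex degree $p$ and face degree $q$, and let $\Delta$ be its full symmetry group. The connected $(p,q)$-diagrams are the quotients $T/H$ with $H\le\Delta$. We give them the geometry of $\HH/H$.

We need two standard tools for building finite diagrams. The first is Klein's combination theorem \cite[Chapter VII]{Maskit}. Call a closed half-plane \defn{free} for $H$ if it is disjoint from its images under all nontrivial elements of $H$. A finite or infinite dihedral group has free half-planes that avoid any given compact part of the quotient. Let $P_1$ and $P_2$ be free for finitely generated groups $H_1$ and $H_2$. Choose a hyperbolic element of $\Delta$ whose attracting and repelling points lie inside the ideal arcs of $P_1$ and $P_2$, respectively. A high power $g$ of it takes the complement of $P_2$ to a half-plane $P$ deep inside $P_1$. Cut $P$ out of $\HH/H_1$, cut $P_2$ out of $\HH/H_2$, and glue the two boundary lines by $g$. The result, which we call a \defn{sum} of the quotients, is $\HH/H$ for $H=H_1*gH_2g^{-1}$. This group is finitely generated and has free half-planes in $P_1\setminus P$, so the operation can be repeated.

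The second is Scott's theorem \cite{Scott78}: in a surface group, and hence in a finite extension such as $\Delta$, every finitely generated subgroup $H$ is an intersection of subgroups of finite index. Given a finite set $A\subset T/H$, there is therefore $H'\ge H$ of finite index in $\Delta$ such that $T/H\to T/H'$ is injective on $A\cup aA\cup bA\cup cA$. We then say that the finite diagram $T/H'$ contains a copy of $A$.

A \defn{pin} is a vertex or face that consists of one flag. A degree function may take any value at a pin. If $H$ is the stabiliser of a vertex or face of $T$, then $\HH/H$ is a sector of angle $\pi/p$ or $\pi/q$ with a pin at its apex. A set of pins in a $(p,q)$-diagram is \defn{$\rho$-sparse} if their open balls of radius $2\rho$ are disjoint and are the same as in these sectors.

\begin{Lemma}\label{l:pins}
For every $\rho$, there is a finite connected $(p,q)$-diagram with three disjoint handles and a $\rho$-sparse set of any prescribed numbers of vertex pins and face pins. The flags of the handles' stubs may be taken not to meet the balls of radius $2\rho$ about these pins.
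\end{Lemma}

\begin{proof}
Let $E$ be generated by the half-turns about the midpoints of two consecutive sides of a face. This group is infinite dihedral and contains no reflections, and its two generators are not conjugate in it. So the two sides become different stubs in $T/E$, and they form a handle. Take a sum of three copies of $T/E$ and of one sector for each pin, making all cuts far from the handles and the apexes. Then apply Scott's theorem.
\end{proof}

To make the primal and dual walks differ, we shall place a stub where the primal voltage is known not to vanish.

\begin{Lemma}\label{l:strip}
If $q\ge p$, then some finite connected $(p,q)$-diagram has a stub $e$ in a mirrored face, and a handle that does not use $e$, whose two vertices are connected in the primal network by a path of unmirrored vertices.
\end{Lemma}

\begin{proof}
Let $\ell$ be half the edge length of the tiling, and let $r$ and $R$ be the inradius and circumradius of a face. The right triangle with these sides gives
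\[
\cosh\ell=\frac{\cos(\pi/q)}{\sin(\pi/p)},\quad
\cosh r=\frac{\cos(\pi/p)}{\sin(\pi/q)},\quad
\cosh R=\cot\frac\pi p\cot\frac\pi q,\quad
\sinh r=\sinh R\,\sin\frac\pi p .
\]
Put $\alpha:=\lfloor q/2\rfloor\pi/q$, so that $\cos\alpha\ge0$ and $\sin\alpha\ge\cos(\pi/2q)$. We claim that
\begin{equation}\label{e:trig}
\sin\alpha\cosh r>1
\qquad\text{and}\qquad
\sin\alpha\,\cos(\pi/q)\cosh R>1 .
\end{equation}
Indeed, after $\sin\alpha$ is replaced by $\cos(\pi/2q)$, both left sides increase in $p$ and in $q$. Our pair $(p,q)$ dominates $(3,7)$ or $(4,5)$. At each of these two pairs, the first expression exceeds $1.12$ and the second exceeds $1.05$.

Let $o$ be the midpoint of a side of a face $f$, and let $L$ be the line containing that side. Let $m$ be a line through the centre of $f$ at angle $\alpha$ to the segment from the centre to $o$. Both $L$ and $m$ are lines of reflection of the tiling. Parametrise $L$ by arc length $t$ from $o$. For a suitable choice of direction, the signed distance $\delta(t)$ from $L(t)$ to $m$ satisfies
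\[
\sinh\delta(t)=\sin\alpha\sinh r\cosh t+\cos\alpha\sinh t .
\]
To see this in the hyperboloid model, take $L(t)=(\cosh t,\sinh t,0)$ and put the centre of $f$ at $(\cosh r,0,\sinh r)$. A unit normal to $m$ is then $(-\sin\alpha\sinh r,\ \cos\alpha,\ -\sin\alpha\cosh r)$.

The first inequality of \eqref{e:trig} says that $\sin\alpha\sinh r>\cos\alpha$. Thus $L$ and $m$ are disjoint and have no common ideal point. The image $m'$ of $m$ under the half-turn about $o$ lies on the other side of $L$. Let $U$ be the open strip between $m$ and $m'$.

The ray $L([\ell,\infty))$ starts at a vertex $v$. It consists of edges and of chords that bisect faces, and the centre of each bisected face is at some $t\ge\ell+R$. For such $t$, the second inequality of \eqref{e:trig} gives
\[
\sinh\delta(t)\ge\sin\alpha\sinh r\cosh\ell\cosh R
=\sinh R\,\sin\alpha\,\cos(\pi/q)\cosh R>\sinh R .
\]
So these faces miss $m$. Follow the edges of the ray, and pass around each bisected face on the side of $L$ that contains $m$. This gives an infinite path from $v$ that stays in $U$ and converges to $L(+\infty)$.

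Let $H_1$ be generated by the reflection in $m$ and the half-turn about $o$. It is infinite dihedral, and every element other than the identity and that half-turn moves $U$ off itself. In $T/H_1$, the edge through $o$ becomes a stub $e$ in the mirrored face $f$, and the vertices in $U$ are unmirrored. Choose a half-plane $P_1\subset U$ whose ideal arc is a neighbourhood of $L(+\infty)$. If it is small enough, then it is free for $H_1$ and its image is at distance more than $2R$ from $f$ and from the mirrors.

Use $P_1$ to form a sum with the quotient $T/E$ of Lemma \ref{l:pins}, cutting away from the handle. Let $Q$ be the union of what remains of $P_1$ and of $\HH/E$. This set is connected and is at distance more than $2R$ from all mirrors. Hence the vertices of the faces that meet $Q$ are unmirrored and span a connected subgraph. That subgraph contains the vertex of the handle, and our path from $v$ reaches it. The required configuration thus occurs in a finite part of the sum, and Scott's theorem completes the proof.
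\end{proof}

For a finite connected diagram $D$ with two specified disjoint handles, let $\Res(D)$ and $\Res^\dagger(D)$ be the effective resistances between them in the primal and dual networks.

\begin{Proposition}\label{p:two}
There are finite connected $(p,q)$-diagrams $D_0$ and $D_1$, each with two specified disjoint handles, such that exactly one of the differences
\[
\Res(D_1)-\Res(D_0),\qquad \Res^\dagger(D_1)-\Res^\dagger(D_0)
\]
is negative.
\end{Proposition}

\begin{proof}
Exchanging $a$ with $c$ preserves handles, so we may assume that $q\ge p$. Take the diagram $D$ of Lemma \ref{l:strip}. Let $v$ be the vertex of the stub $e$ and $u$ the vertex of the handle.

Let $D_0:=D\times\{+,-\}$ be the double of $D$ along its mirrors: a generator $s$ sends $(x,\pm)$ to $(sx,\pm)$ if $sx\ne x$, and to $(x,\mp)$ otherwise. An orbit of two generators that is a cycle lifts to two copies of itself. A path of $n$ flags lifts to a cycle of $2n$ flags, and the product of the two generators has order $n$ on both. Thus $D_0$ is a $(p,q)$-diagram. It is connected because $D$ has a mirror. Each unmirrored vertex $z$ lifts to two vertices $z^\pm$. We specify the two lifts of the handle, which lie at $u^+$ and $u^-$. The two stubs $e^\pm$ lie in a single face $f_0$, which is a cycle.

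Let $h$ be the primal voltage with $h(u^\pm)=\pm1$. By symmetry, $h(z^-)=-h(z^+)$, and $h$ vanishes on the lifts of mirrored vertices. Let $V^+$ be the set of all the vertices $z^+$. A neighbour of $z^+$ outside $V^+$ is either $z^-$ or the lift of a mirrored vertex. If $h$ had a negative minimum on $V^+$, then harmonicity would force every neighbour of a minimising vertex to be another minimising vertex of $V^+$, contrary to connectedness. So $h\ge0$ on $V^+$. It follows that if $h(z^+)=0$, then $h$ vanishes at every neighbour of $z^+$. Since $v^+$ is connected to $u^+$ within $V^+$, we conclude that
\begin{equation}\label{e:volt}
h(v^+)>0>h(v^-).
\end{equation}

Now let $D_1:=D_0\times\{0,1\}$. The generators act on the first coordinate as in $D_0$, and the second coordinate changes only when $a$ is applied to a flag of $e^+\cup e^-$. This set is invariant under $a$ and $c$, so these generators still commute. A circuit of $f_0$ changes sheet twice, and a circuit of any other face never does. Hence $D_1$ is a connected $(p,q)$-diagram. We specify the two handles in sheet $0$.

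Apart from loops, the primal network of $D_1$ consists of two copies of that of $D_0$, linked at $v^+$ and at $v^-$. The second sheet provides a new route between two vertices that have different voltages by \eqref{e:volt}. Therefore $\Res(D_1)<\Res(D_0)$.

In the dual network of $D_1$, identify the two faces over $f_0$. Because $c$ never changes sheet, the result is two copies of the dual network of $D_0$ that share a single node, and the second copy carries no current. Identifying nodes cannot increase resistance, so $\Res^\dagger(D_1)\ge\Res^\dagger(D_0)$.
\end{proof}

It remains to check that changing the degrees at sparse pins creates no degeneracies.

\begin{Lemma}\label{l:poly}
The following holds if $\rho$ is large enough in terms of $p$ and $q$. Let $M$ be an infinite connected $(p,q)$-diagram with a $\rho$-sparse set of pins. Consider the degree functions $d$ that are at most $p$ on vertices and at most $q$ on faces, with equality away from these pins. Then $G(M,d,x)$ depends continuously on $d$, and it is polyhedral if $d\ge3$.
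\end{Lemma}

\begin{proof}
Give each flag of $G(M,d,x)$ the metric of a flag of $T$. The plane becomes a hyperbolic surface with cone points over the pins, whose balls of radius $2\rho$ are disjoint cones. Take $\rho$ larger than the sides of a flag, and so large that the balls of radius $\rho$ about the cone points have area at least $4\pi$.

Suppose that a simple closed curve made of $n$ sides of flags bounds a disc of area $A$ that contains $j$ cone points. The Gauss--Bonnet formula gives $A\le\pi n+2\pi j$. At most $n$ of the balls of radius $\rho$ meet the curve, so $j\le n+A/(4\pi)$. Hence
\begin{equation}\label{e:iso}
A\le6\pi n .
\end{equation}

If $d_k\to d$, then any subsequential local limit of $G(M,d_k,x)$ is an infinite map on a surface, with degrees as prescribed by $d$. By \eqref{e:iso}, every simple closed curve of sides in the limit bounds a disc. The surface is therefore a plane, and the limit is $G(M,d,x)$ by the uniqueness in Lemma \ref{l:unfold}. This proves continuity.

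Now let $d\ge3$, and consider a radial cycle of length at most $4$. By \eqref{e:iso}, it bounds a closed disc whose diameter is less than $\rho$, provided $\rho$ is large. It suffices to map a neighbourhood of the cycle into $T$ by a local isomorphism of tilings. Indeed, the image is then a closed nonbacktracking radial walk of length at most $4$. Since $T$ is polyhedral, this walk turns around a single edge, and hence so does the original cycle.

If the disc contains no cone point, the developing map will do. Otherwise the disc lies in the cone about one cone point, which by duality we may take to be a vertex. This cone is made of at least six sectors of angle $\pi/p$. A face of $T$ whose interior meets a line of reflection has its centre on that line. So each face of the cone lies in two adjacent sectors. Our cycle lies in one face, or in two faces that share a vertex other than the apex. It therefore lies in four consecutive sectors, a neighbourhood of which can be mapped into $T$ away from the apex. If the cycle passes through the apex, then we map just these four sectors isometrically into $T$. Their union is bounded by sides of flags and contains the disc bounded by the image cycle, so that cycle again surrounds a single edge in the cone.
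\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{t:main}
Let $\V$ and $\F$ be finite nonempty sets of positive integers that satisfy \eqref{e:cond}. There are two compact families $\K_0$ and $\K_1$ of rooted plane graphs, closed under moving the root, with the following properties.
\begin{enumerate}
\item Every graph in either family has exactly $\V$ as its set of vertex degrees and $\F$ as its set of face degrees. It is polyhedral if all these degrees are at least $3$.
\item Each $\K_j$ carries a unique stationary law $\mu_j$, which is not unimodular. The duals of the graphs of $\K_j$ also carry a unique stationary law.
\item The law $\mu_0$ has a stationary dual, and $\mu_1$ has a singular dual.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $p:=\max\V$ and $q:=\max\F$, and take $\rho$ from Lemma \ref{l:poly}. By Lemma \ref{l:pins}, choose a diagram $Y$ with three handles, one vertex pin for each element of $\V$, one face pin for each element of $\F$, and one more pin, which we call the \defn{switch}. The switch is a vertex if $|\V|\ge2$, and a face otherwise.

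Take copies $Y_1,Y_2,Y_3$ of $Y$, and join the second handle of $Y_i$ to the third handle of $Y_{i+1}$, cyclically. Fix $j\in\{0,1\}$ and put $(\epsilon_1,\epsilon_2,\epsilon_3):=(j,0,0)$. Join the first handle of $Y_i$ to one specified handle of a copy of the diagram $D_{\epsilon_i}$ of Proposition \ref{p:two}, and let $x_i$ be the other specified handle of that copy. Call the result $B$, and let $M:=M(B)$. This is a $(p,q)$-diagram by Lemma \ref{l:join}. The chosen pins remain $\rho$-sparse, since no join affects their balls.

We first reduce the primal network. The ring formed by $Y_1,Y_2,Y_3$ has a symmetry of order three that permutes its three terminals. As seen from them, it is therefore equivalent to a star whose legs have a common resistance $t$. Subdivide each link between neighbouring copies of $B$ at its midpoint. By Lemma \ref{l:join}, a copy of $B$, as seen from its three midpoints, is equivalent to a star whose legs have resistances
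\[
t_i:=t+\tfrac14+\Res(D_{\epsilon_i})+\tfrac18 .
\]
These stars form the Cayley tree of $\Gamma$, with resistance $2t_i$ on the edges labelled $s_i$. Harmonic functions on the network and on the tree correspond through their values at the midpoints. A value in a copy of $B$ is a convex combination of three midpoint values, each of which is the average of the values at two centres. The value at a centre is the average of the values at the three terminals of the ring. Thus the primal network reduces to the step distribution $\theta$ with $\theta(s_i)$ proportional to $1/t_i$.

The same argument shows that the dual network reduces to $\theta^\dagger$, where $\theta^\dagger(s_i)$ is proportional to $1/t_i^\dagger$ and
\[
t_i^\dagger:=t^\dagger+\tfrac14+\Res^\dagger(D_{\epsilon_i})+\tfrac18
\]
for some $t^\dagger$ that does not depend on $i$. If $j=0$, then $\theta$ and $\theta^\dagger$ are both uniform. If $j=1$, then Proposition \ref{p:two} shows that exactly one of them gives more weight to $s_1$ than to $s_2$, so $\theta\ne\theta^\dagger$.

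For an end $\xi$, define $d_\xi$ as follows. Each pin chosen for an element of $\V$ or $\F$ receives that element. The switch of $Y_i$ in $\{g\}\times B$ receives the smallest permitted degree if $\xi(g)=i$, and the largest otherwise. These two values differ by \eqref{e:cond}. All other vertices receive $p$, and all other faces receive $q$. The map $\xi\mapsto d_\xi$ is continuous, equivariant and injective.

Let $\K_j$ be the family given by Proposition \ref{p:transfer}. It is compact and satisfies (1) by Lemmas \ref{l:unfold} and \ref{l:poly}. Properties (2) and (3) follow from Proposition \ref{p:transfer} and Lemma \ref{l:tree}, because $\kappa_\theta=\kappa_{\theta^\dagger}$ when $j=0$ and $\kappa_\theta\perp\kappa_{\theta^\dagger}$ when $j=1$.
\end{proof}

\section{Arbitrary Pairs of Walks}\label{s:pairs}

If the degrees are not prescribed, then we can prescribe both walks instead. Let $\theta$ and $\theta^\dagger$ be step distributions on an arbitrary infinite group $\Gamma$, and let $S$ and $S^\dagger$ be their supports with the identity removed. We shall index both the vertices and the faces of a diagram by $\Gamma$. The next lemma decides which of them are incident. Its proof adapts Guirardel's construction of the core of a product of two trees \cite{Guirardel}.

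\begin{Lemma}\label{l:core}
There is a set $K\subset\Gamma\times\Gamma$ that is a finite union of orbits for the diagonal left action and has these properties:
\begin{enumerate}
\item $(g,h)\in K$ whenever $g^{-1}h\in S\cup S^\dagger\cup\{1\}$;
\item each set $\{g:(g,h)\in K\}$ is connected in the Cayley graph of $S$;
\item each set $\{h:(g,h)\in K\}$ is connected in the Cayley graph of $S^\dagger$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F$ be the free group on the disjoint union of $S$ and $S^\dagger$, with its natural map onto $\Gamma$. Multiply each letter of $S^\dagger$ by a word in the letters of $S$ that represents its inverse in $\Gamma$. Together with the letters of $S$, these products form a basis of $F$ that maps into $S\cup\{1\}$. Similarly, $F$ has a basis that maps into $S^\dagger\cup\{1\}$. Let $\T$ and $\T^\dagger$ be the Cayley trees of these bases, both with vertex set $F$. A \defn{half-tree} is a component left by deleting one edge.

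Let $K_0$ be the set of pairs $(g,h)$ for which $g^{-1}h$ has length at most $1$ in the original letters. Remove from $F\times F$ every product $U\times U^\dagger$ of half-trees of $\T$ and $\T^\dagger$ that misses $K_0$, and call the remainder $\tilde K$. This set is invariant and contains $K_0$. Each of its fibres is an intersection of half-trees, and so is connected.

Suppose that $(g,h)\in\tilde K$ with $g\ne h$. Let $U\ni g$ be cut off by the first edge of the $\T$-path from $g$ to $h$. Let $U^\dagger\ni h$ be cut off by the first edge of the $\T^\dagger$-path from $h$ to $g$. There is a pair $(z,z')\in K_0\cap(U\times U^\dagger)$, and $h$ lies on the $\T^\dagger$-geodesic from $z'$ to $g$. That path is a quasi-geodesic of $\T$ with uniform constants. Hence $h$ is within bounded distance of the $\T$-geodesic from $z$ to $g$, which lies in $U$. Since $g$ is the point of $U$ nearest to $h$, the distance from $g$ to $h$ is bounded. So $\tilde K$ has finitely many orbits.

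Let $K$ be the image of $\tilde K$ in $\Gamma\times\Gamma$. By invariance, each fibre of $K$ is the image of a single fibre of $\tilde K$, which gives (2) and (3).
\end{proof}

\begin{Theorem}\label{t:pairs}
Let $\theta$ and $\theta^\dagger$ be step distributions with rational values on an infinite group $\Gamma$. There are $p$ and $q$ such that, for every $n\ge2$, all the conclusions of Proposition \ref{p:transfer} hold for $X=\{1,\dots,n\}^\Gamma$ and a family $\K$ of polyhedral plane graphs with vertex degrees in $\{p,2p,\dots,np\}$ and face degree $q$.
\end{Theorem}

\begin{proof}
We build a diagram $M$ whose flags are labelled by elements of $K$. For each ordered pair of labels $(g,h)$, $(gs,h)$ with $s\in S$, take a positive number of edges with four flags each. Two flags of each edge receive each label, in such a way that $c$ preserves labels and $a$ changes them. Let the number of edges depend only on the $\Gamma$-orbit of the pair. By Lemma \ref{l:core}(1) and rationality, we can arrange that its sum over $h$ is $N\theta(s)$, for a suitable integer $N$. Do the same for the pairs $(g,h)$, $(g,hs)$ with $s\in S^\dagger$, using $\theta^\dagger$ and exchanging the roles of $a$ and $c$. The group $\Gamma$ acts freely on the flags, and each label is carried by a finite even number of them.

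Let $b$ be an involution without fixed points that preserves labels and commutes with $\Gamma$. The first coordinate of the label is constant on each vertex, and the second is constant on each face. So vertices and faces are finite cycles. Choose $b$ to minimise the total number of $\Gamma$-orbits of vertices and faces.

We claim that two flags $x$ and $y$ with the same label lie in the same vertex. If not, re-pair $x,bx,y,by$, as one does when splicing Euler tours, and make the same change at all translates. Only one of these changes involves any given first coordinate, or any given second coordinate. Both of the two possible re-pairings merge $v(x)$ with $v(y)$. If $f(x)\ne f(y)$, both also merge these faces. If $f(x)=f(y)$, one of the two leaves this face a single cycle. In either case we contradict minimality. By symmetry, $x$ and $y$ also lie in the same face.

By Lemma \ref{l:core}(3), all flags with first coordinate $g$ now form one vertex $v_g$. By Lemma \ref{l:core}(2), all flags with second coordinate $h$ form one face $f_h$. Apart from loops, the primal network is the Cayley graph of $S$, with conductance $4N\theta(s)$ between $v_g$ and $v_{gs}$. So $M$ is connected and its primal network reduces to $\theta$. Likewise, its dual network reduces to $\theta^\dagger$. Choose $p,q\ge4$ such that $M$ is a $(p,q)$-diagram, and apply Proposition \ref{p:transfer} with $d_\xi(v_g):=p\,\xi(g)$ and $d_\xi(f_h):=q$.
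\end{proof}

Thus, even for graphs with a regular dual, deciding whether a law has a stationary dual includes deciding whether two such walks have equivalent stationary measures on a subshift.

\section{Optimality of the Construction}\label{s:opt}

We finish by showing that \eqref{e:cond} cannot be weakened. The curvature argument extends the one given for degrees at most $4$ in \cite[Section 6]{LW}.

\begin{Proposition}\label{p:opt}
If \eqref{e:cond} fails, then every stationary law on plane graphs with vertex degrees in $\V$ and face degrees in $\F$ is unimodular.
\end{Proposition}

\begin{proof}
If the vertex degree and the face degree are both constant, then \eqref{e:stab} shows that there is at most one such graph with a root flag. The point mass on it is $W$-invariant.

Otherwise, $1/\sup\V+1/\sup\F\ge1/2$. An infinite connected graph with degrees at most $2$ has an infinite face, so by duality we may assume that both suprema are at least $3$. Then $(\sup\V,\sup\F)$ is dominated by a pair $(p,q)$ among $(3,6)$, $(4,4)$ and $(6,3)$. Make the flags congruent Euclidean triangles with angles $\pi/p$, $\pi/2$ and $\pi/q$. The plane becomes a complete surface that is flat except at the vertices of degree less than $p$ and the faces of degree less than $q$. Each of these carries curvature at least $\pi/3$. A complete nonnegatively curved plane has total curvature at most $2\pi$ \cite{CV}. Applying this after smoothing the cone points shows that there are at most six exceptional vertices and faces.

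On an infinite connected graph, the probability that simple random walk is in a given finite set at time $n$ tends to $0$. By stationarity, the root is a.s.\ neither exceptional nor incident to an exceptional face. The same then holds for every vertex, since each is visited with positive probability. So the degrees are a.s.\ constant, and the first case applies.
\end{proof}

\begin{Corollary}
For nonempty sets $\V$ and $\F$ of positive integers, consider plane graphs with vertex degrees in $\V$ and face degrees in $\F$. The following are equivalent.
\begin{enumerate}
\item Condition \eqref{e:cond} holds.
\item Some stationary law on these graphs has a singular dual.
\item Some stationary law on these graphs gives a negative answer to Question \ref{q:curien}.
\item Some stationary law on these graphs is not unimodular and has a stationary dual.
\item Some stationary law on these graphs is not unimodular.
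\end{enumerate}
\end{Corollary}

\begin{proof}
If \eqref{e:cond} holds, then it holds for some finite subsets of $\V$ and $\F$, so Theorem \ref{t:main} gives (2) and (4). Clearly (2) implies (3), and (4) implies (5). Since unimodular laws have stationary duals, (3) implies (5). Finally, (5) implies (1) by Proposition \ref{p:opt}.
\end{proof}

\end{document}
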